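\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
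\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{The area law criterion fails for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Area law, entanglement of purification, matrix product operators, tensor train format}
\subjclass[2020]{81P42 (primary); 15A69, 46B28 (secondary)}

\begin{abstract}
We prove that an area law for the R\'enyi entanglement of purification, of any fixed positive order, does not force a mixed state of a spin chain to be close to a matrix product operator of polynomial bond dimension.
For pure states and orders below one, the implication is a theorem of Verstraete and Cirac.
For mixed states on $N$ sites it was proved by Guth Jarkovsk\'y, Moln\'ar, Schuch and Cirac when the order is a small multiple of $1/\log N$.
We show that this dependence on $N$ is necessary: a logarithmic area law of order $\alpha_N$ implies polynomial bond dimension if and only if $\alpha_N\log N$ is bounded.
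For each fixed order we construct states of $N$ qubits with at most one bit of entanglement between any interval and its complement, which need bond dimension $N^{\Omega(\log N)}$ already at trace norm error $1/2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

A state of a chain of $N$ qubits depends on exponentially many parameters, and one can compute with it only if it has a much shorter description.
For pure states the standard description is a matrix product state, also known as a tensor train, see \cite{CPSV21, Hac12, Ose11}.
The usual explanation of its success is the \emph{area law}: in many states of interest an interval is only weakly entangled with the rest of the chain \cite{Has07}, and every pure state with this property has an efficient approximation \cite{VC06}.
For mixed states one uses \emph{matrix product operators} \cite{VGC04, ZV04}.
In this article we decide when the same criterion applies to them.

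To be precise, the \emph{bond dimension} $\bd\sigma$ of an operator $\sigma$ on the chain is the least $D$ such that, wherever we cut the chain in two, $\sigma$ is a sum of $D$ tensor products of an operator on the left part and an operator on the right part.
The cost of describing a state $\rho$ is
\[
  D_\varepsilon(\rho):=\min\{\bd\sigma : \norm{\rho-\sigma}_1\le\varepsilon\}.
\]
Here $\norm{\cdot}_1$ is the trace norm, which controls the error in all bounded observables.
The operator $\sigma$ is not required to be positive, or even Hermitian.

The correlations between a set $A$ of qubits and its complement are measured by the \emph{R\'enyi entanglement of purification} $E_\alpha(\rho;A)$ of order $\alpha\in(0,1)$ \cite{THLD02, GMSC20}.
It is the infimum of the R\'enyi entanglement entropies of the purifications of $\rho$, see Section~\ref{sec_definitions}.
It does not increase with $\alpha$, so an upper bound on $E_\alpha$ is a stronger assumption when $\alpha$ is smaller.
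Such bounds hold, for instance, for thermal states \cite{KAA21}.
All logarithms are to base $2$.

Verstraete and Cirac \cite{VC06} proved that if $\rho$ is pure and $E_\alpha(\rho;A)=O(\log N)$ for all intervals $A$ and one fixed $\alpha<1$, then $D_\varepsilon(\rho)$ is polynomial in $N$ and $1/\varepsilon$; see also \cite{SWVC08}.
Guth Jarkovsk\'y, Moln\'ar, Schuch and Cirac \cite{GMSC20} obtained polynomial bond dimension for mixed states, but they need the bound at the order $\alpha=\lambda/(5\log N)$, where $0<\lambda<1$.
As far as we know, this is the best result in this direction.
It leaves open whether the theorem of Verstraete and Cirac itself extends to mixed states.

\begin{question}\label{question}
Suppose that states $\rho$ of $N$ qubits satisfy $E_\alpha(\rho;A)=O(\log N)$ for every interval~$A$.
\begin{enumerate}
\item Is there a fixed $\alpha>0$ for which this forces $D_\varepsilon(\rho)$ to be polynomial in $N$?
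\item If not, how quickly must $\alpha$ tend to zero?
\end{enumerate}
\end{question}

Under this assumption $\rho$ has approximations of polynomial rank at each cut separately.
Thus lower bounds that use one cut, as in \cite{SWVC08, Kuw26}, do not help.
Neither do the separations of \cite{DSPC13}, which concern the cost of making an operator manifestly positive.
We show that the approximations at different cuts can be incompatible.

\begin{thm}\label{thm_main}
There is an absolute constant $c>0$ with the following property.
Let $0<\alpha\le\frac12$ and $1\le E\le\log N$, put $\ell:=E+\alpha\log N$, and suppose that $\alpha\ell^2\ge 1/c$.
Then there is a state $\rho$ of $N$ qubits such that $E_\alpha(\rho;A)\le E$ for every interval $A$, and
\[
  \log D_{1/2}(\rho)\ge c\,\alpha\,\ell^2 .
\]
\end{thm}

In the other direction, the method of \cite{GMSC20} extends to larger orders.

\begin{prop}\label{prop_upper}
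Let $0<\alpha\le\frac1{17}$ and $0<\varepsilon\le1$.
If a state $\rho$ of $N\ge2$ qubits satisfies $E_\alpha(\rho;A)\le E$ for every initial interval $A$, then
\[
  \log D_\varepsilon(\rho)\le 4N^{25\alpha}\bigl(E+1+3\alpha\log(18/\varepsilon)\bigr).
\]
\end{prop}

Together they answer both parts of Question~\ref{question}.

\begin{cor}\label{cor_threshold}
\begin{enumerate}
\item For every fixed $\alpha\in(0,1)$ there are states $\rho_N$ of $N$ qubits with $E_\alpha(\rho_N;A)\le1$ for every interval $A$ and $D_{1/2}(\rho_N)=N^{\Omega(\log N)}$.
\item Let $\alpha_N\in(0,1)$, and consider the sequences of states with $E_{\alpha_N}(\rho_N;A)=O(\log N)$ uniformly in the interval $A$.
If $\alpha_N\log N$ is bounded, then $D_{1/N}(\rho_N)$ is polynomially bounded for every such sequence.
Otherwise there is such a sequence for which even $D_{1/2}(\rho_N)$ is not polynomially bounded.
\end{enumerate}
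\end{cor}

We prove Proposition~\ref{prop_upper} in Section~\ref{sec_upper}.
In Section~\ref{sec_construction} we construct the building block of our states and bound its entanglement.
The proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_threshold} are in Section~\ref{sec_lower}.

\section{Definitions}\label{sec_definitions}

A \emph{chain} is a finite ordered set of qubits, and a \emph{state} is a positive semidefinite operator of trace one on their tensor product.
The \emph{cut} $i$ separates the first $i$ qubits from the others.
We write $A^c$ for the complement of a set $A$ of qubits, and $\norm{\cdot}$ for the operator norm, which is dual to the trace norm.

\begin{df}[Ranks and bond dimension]
For an operator $\sigma$ and a set $A$ of qubits let
\[
  \spn_A\sigma:=\{\tr_{A^c}(\sigma\,(1\otimes Y)) : Y\text{ is an operator on }A^c\}.
\]
This is the smallest space $\cV$ of operators on $A$ such that $\sigma$ is a sum of products $X\otimes Y$ with $X\in\cV$.
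Its dimension is denoted $\rk_A\sigma$, and it equals $\rk_{A^c}\sigma$.
We put $\rk_i:=\rk_{\{1,\dots,i\}}$ and $\bd\sigma:=\max_i\rk_i\sigma$.
\end{df}

Bond dimension is subadditive, and it does not change when we take the adjoint.
It is well known \cite[Theorem~2.1]{Ose11} that $\bd\sigma\le D$ if and only if
\begin{equation}\label{eq_mpo}
  \sigma=\sum_{\mu_1,\dots,\mu_{N-1}=1}^{D}X^1_{\mu_1}\otimes X^2_{\mu_1\mu_2}\otimes\dots\otimes X^N_{\mu_{N-1}}
\end{equation}
for some operators on the individual qubits.

\begin{lemma}\label{lem_slice}
If $\bd\sigma\le D$ and $A$ is an interval, then every $X\in\spn_A\sigma$ has $\bd X\le D^2$.
\end{lemma}
\begin{proof}
Split $A$ by a cut into a left and a right part.
By \eqref{eq_mpo} we have $X=\sum y_{\mu\mu''}X'_{\mu\mu'}\otimes X''_{\mu'\mu''}$, where the $y_{\mu\mu''}$ are scalars and each index takes at most $D$ values.
Summing over $\mu$ first leaves at most $D^2$ products.
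\end{proof}

\begin{df}[Entanglement of purification]
A \emph{purification across $A$} of a positive semidefinite operator $\rho$ is a vector $\psi$ on the chain and two auxiliary systems, such that $\rho$ is the partial trace of $\ket\psi\bra\psi$ over these systems.
One auxiliary system is grouped with $A$ and the other with $A^c$.
Let $\lambda_1\ge\lambda_2\ge\dots$ be the squared Schmidt coefficients of $\psi$ with respect to these two sides.
For a state $\rho$ and $0<\alpha<1$ put
\[
  Z_\alpha(\rho;A):=\inf_\psi\sum_j\lambda_j^\alpha,
  \qquad
  E_\alpha(\rho;A):=\frac{\log Z_\alpha(\rho;A)}{1-\alpha}.
\]
\end{df}

In particular, $Z_\alpha(\rho;A)$ is at most the Schmidt rank of any purification across $A$.
It equals $1$ if $A$ or $A^c$ is empty.

\begin{lemma}\label{lem_mixture}
For a convex combination of states, and for a product of states of two chains,
\[
  Z_\alpha\Bigl(\sum_jp_j\rho_j;A\Bigr)\le\sum_jp_j^\alpha Z_\alpha(\rho_j;A),
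  \qquad
  Z_\alpha(\rho\otimes\rho';A\sqcup A')\le Z_\alpha(\rho;A)\,Z_\alpha(\rho';A').
\]
\end{lemma}
\begin{proof}
If $\psi_j$ purifies $\rho_j$, use $\sum_j\sqrt{p_j}\,\psi_j\otimes\ket j\ket j$, with one copy of $j$ on each side.
For the product use the product of purifications.
\end{proof}

We will twice use Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.

\section{Approximations by matrix product operators}\label{sec_upper}

The two lemmas of this section are due to \cite{GMSC20}, the first one following \cite{VC06}.
So is the idea of merging the cuts along a binary tree.
Our only change is to let the rank depend on the level of the tree.
We include the short proofs.
Put $s:=(1-\alpha)/(2\alpha)$.

\begin{lemma}\label{lem_one_cut}
If $E_\alpha(\rho;A)\le E$, then for each integer $q\ge1$ there is an operator $\sigma$ with $\rk_A\sigma\le q^2$ and $\norm{\rho-\sigma}_1\le2(2^E/q)^s$.
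\end{lemma}
\begin{proof}
Take a purification $\psi$ and let $Z=\sum_j\lambda_j^\alpha$.
Then $\lambda_{q+1}^\alpha\le Z/q$, so
\[
  \sum_{j>q}\lambda_j\le\lambda_{q+1}^{1-\alpha}Z\le Z^{1/\alpha}q^{-2s}.
\]
Keep the $q$ largest terms of the Schmidt decomposition of $\psi$ and trace out the auxiliary systems.
The resulting operator has rank at most $q^2$ across $A$, and it is within $2Z^{1/(2\alpha)}q^{-s}$ of $\rho$.
Now let $Z$ tend to its infimum, which is at most $2^{(1-\alpha)E}$.
The rank condition is closed, so a limit point of these operators is as required.
\end{proof}

\begin{lemma}\label{lem_merge}
Suppose that $\sigma_-,\sigma_0,\sigma_+$ are within $\delta$ of $\rho$ in the trace norm, and that $\rk_i\sigma_0\le D$, where $D\ge1$.
Then there is $\sigma$ within $9D^2\delta$ of $\rho$ such that
\[
  \rk_j\sigma\le\rk_j\sigma_-\ \text{ for } j<i,\qquad
  \rk_i\sigma\le D,\qquad
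  \rk_j\sigma\le\rk_j\sigma_+\ \text{ for } j>i.
\]
\end{lemma}
\begin{proof}
Let $\cV$ be a space of operators on one side of the cut $i$, with $\dim\cV\le D$.
By Auerbach's lemma and the Hahn--Banach theorem there is a projection $X\mapsto\sum_l\tr(Y_lX)X_l$ onto $\cV$, with at most $D$ terms and $\norm{X_l}_1=\norm{Y_l}=1$.
Let $\Pi_\cV$ be its tensor product with the identity on the other side.
Each term is a contraction in the trace norm, so $\Pi_\cV$ has norm at most $D$.
Hence if $X,X'$ are within $\delta'$ of $\rho$ and $\Pi_\cV X'=X'$, then $\Pi_\cV X$ is within $(2D+1)\delta'$ of $\rho$.

Let $A=\{1,\dots,i\}$.
First put $\sigma':=\Pi_\cV\sigma_-$ for $\cV=\spn_{A^c}\sigma_0$.
Then $\rk_i\sigma'\le D$.
As the map acts only on $A^c$, also $\rk_j\sigma'\le\rk_j\sigma_-$ for $j<i$.
Next put $\sigma:=\Pi_{\cV'}\sigma_+$ for $\cV'=\spn_A\sigma'$.
In the same way $\rk_i\sigma\le D$, and $\rk_j\sigma\le\rk_j\sigma_+$ for $j>i$.
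For $j<i$ the inclusion $\spn_A\sigma\subset\spn_A\sigma'$ gives $\rk_j\sigma\le\rk_j\sigma'$.
The error is at most $(2D+1)^2\delta\le9D^2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
We have $s\ge8$ and $8/s\le17\alpha$.
Starting from $\varepsilon_0:=\varepsilon$, define
\[
  q_j:=\bigl\lceil(18\cdot2^{sE}/\varepsilon_j)^{2/s}\bigr\rceil,
  \qquad
  \varepsilon_{j+1}:=\varepsilon_j/(9q_j^4).
\]
The sequence $q_j$ is non-decreasing.
Since $s-4\ge s/2$, we have $2(2^E/q_j)^s\le\varepsilon_{j+1}$.

Let $d:=\lceil\log N\rceil$.
We claim that for $0\le j\le d$ and any set of fewer than $2^{d-j}$ consecutive cuts, some operator within $\varepsilon_j$ of $\rho$ has rank at most $q_{d-1}^2$ at these cuts.
If the set is empty, and in particular if $j=d$, take $\rho$.
Otherwise argue by downward induction on $j$.
Lemma~\ref{lem_one_cut} with $q=q_j$ gives an operator $\sigma_0$ for a middle cut.
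The claim for $j+1$ gives operators $\sigma_-$ and $\sigma_+$ for the cuts to its left and right.
Lemma~\ref{lem_merge} merges the three with error at most $9q_j^4\varepsilon_{j+1}=\varepsilon_j$.

The case $j=0$ yields $D_\varepsilon(\rho)\le q_{d-1}^2$.
Put $b_j:=E+1+s^{-1}\log(18/\varepsilon_j)$.
Then $\log q_j\le2b_j-1$, and
\[
  b_{j+1}=b_j+s^{-1}(\log9+4\log q_j)\le(1+8/s)\,b_j .
\]
Therefore $\log D_\varepsilon(\rho)\le4(1+17\alpha)^{\log N}b_0\le4N^{25\alpha}b_0$.
It remains to note that $s^{-1}\le3\alpha$.
\end{proof}

\section{Construction of the state}\label{sec_construction}

We first construct a matrix $F$ of trace norm about one, whose entries are covered by polynomially many submatrices, each of superpolynomially small trace norm.
We make $F$ an off-diagonal block of a state.
Then for each submatrix we attach further qubits, which are strongly correlated only on that submatrix.
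A single cut meets the qubits of at most one submatrix, so it sees little entanglement.
In Section~\ref{sec_lower} we will use all the submatrices at once.

Fix an integer $t\ge1$ and put
\[
  k:=3^t,\qquad m:=2^{12t},\qquad [m]:=\{1,\dots,m\}.
\]
All constants implicit in $O(t)$ are absolute.

Properties (1) and (2) below say that the indicator function of $\cS$ is a design for the induction principle.
Designs of logarithmic degree for this principle were found by Buss and Pitassi \cite{BP98}.
We give a direct construction, because we also need (3).
That property follows by splitting an interval into few subtrees, as in the passage from the hierarchical format to the tensor train format in \cite[Section~3]{BBM15}.

\begin{lemma}\label{lem_design}
There is a family $\cS$ of subsets of $\{0,\dots,k\}$ with the following properties.
\begin{enumerate}
\item We have $\{0\}\in\cS$. Every $S\in\cS$ contains $0$ and does not contain $k$.
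\item If $e<k$, $e\in S$, $e+1\notin S$ and $|S|\le t$, then $S\in\cS$ if and only if $S\cup\{e+1\}\in\cS$.
\item Let $I\subset\{0,\dots,k\}$ be an interval. Consider the matrix with rows indexed by $S'\subset I$ and columns by $S''\subset\{0,\dots,k\}\setminus I$, whose entry is $1$ if $S'\cup S''\in\cS$ and $0$ otherwise. Its rank is $2^{O(t)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $S\subset\{0,\dots,3^j\}$ define $\pi(S)\subset\{0,\dots,3^{j-1}\}$ as follows.
An element $3a$ or $3a+1$ of $S$ is sent to $a$.
An element $3a+2$ is discarded if $3a+1\in S$, and is sent to $a+1$ otherwise.
Thus $|\pi(S)|\le|S|$.
Put
\[
  \cS:=\{S\subset\{0,\dots,k\} : 0\in S,\ 1\notin\pi^t(S)\}.
\]
Property (1) is clear.

For (2) we show by induction on $j$ that $\pi^j(S)=\pi^j(S\cup\{e+1\})$ whenever $S\subset\{0,\dots,3^j\}$, $e<3^j$, $e\in S$, $e+1\notin S$ and $|S|\le j$.
For $j=0$ there is no such $S$.
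Let $j\ge1$ and $S^+:=S\cup\{e+1\}$.
We may assume $\pi(S)\ne\pi(S^+)$, which excludes $e=3a+1$.
\begin{itemize}
\item If $e=3a$, then both images contain $a$. The only possible change is that $3a+2$ becomes discarded. So $\pi(S)=S_0\sqcup\{a+1\}$, where $S_0:=\pi(S^+)$.
\item If $e=3a+2$, then $\pi(S^+)=S_0\sqcup\{a+1\}$, where $S_0:=\pi(S)$. So the element $e$ of $S$ is discarded, and $3a+1\in S$.
\end{itemize}
In both cases $a\in S_0$ and $|S_0|\le|S|-1$, so the induction hypothesis applies to $S_0$ and $a$.

For (3) note that if $S'\subset[0,3a]$ and $S''\subset[3a,\infty)$, then $\pi(S'\cup S'')=\pi(S')\cup\pi(S'')$, with $\pi(S')\subset[0,a]$ and $\pi(S'')\subset[a,\infty)$.
Call $I'=[3^ja,3^j(a+1))\subset[0,k)$ a triadic interval.
By iteration, $\pi^j(S)$ is the union of the images under $\pi^j$ of the parts of $S$ before, inside and after $I'$.
Hence $\pi^t(S)$ depends on $S\cap I'$ only through $\pi^j(S\cap I')$, which is one of the four subsets of $\{a,a+1\}$.
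The set $I\setminus\{k\}$ is the disjoint union of its maximal triadic intervals.
There are at most $4t$ of them: either the single interval $[0,k)$, or at most four of each smaller length.
The row $S'$ is determined by the corresponding images and by $S'\cap\{0,k\}$.
So the matrix has at most $4^{4t+1}$ different rows.
\end{proof}

Next we replace each position by a matrix.
Substitutions of this kind are familiar from communication complexity, see \cite{She11, PR18}.
Let $J$ be the $m\times m$ matrix of ones, let $H$ be an $m\times m$ Hadamard matrix with entries $\pm1$, and let $U:=(J+H)/2$.
Define matrices with entries $0$ and $1$ by
\[
  U_0:=0,\qquad U_1=\dots=U_{k-1}:=U,\qquad U_k:=J.
\]
Since $\norm J_1=m$ and $\norm H_1=m^{3/2}$, the ratio $\theta:=\norm J_1/\norm U_1$ is at most $2/(64^t-1)$.
In particular $k\theta\le4^{-t}$.
For $S\in\cS$ and $\cT\subset\cS$ put
\[
  M_S:=\frac1{m^2\norm U_1^{k-1}}\bigotimes_{e=0}^k
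  \begin{cases}J&\text{if }e\in S,\\ U_e&\text{if }e\notin S,\end{cases}
  \qquad
  F_\cT:=\sum_{S\in\cT}(-1)^{|S|}M_S,
  \qquad F:=F_\cS .
\]
The rows and columns are indexed by $[m]^{k+1}$.
By Lemma~\ref{lem_design}(1) we have $\norm{M_S}_1=\theta^{|S|-1}$, and $\cS$ has at most $k^l$ members of size $l+1$.
Thus for $j\ge0$
\begin{equation}\label{eq_tail}
  \sum_{S\in\cS,\ |S|>j}\norm{M_S}_1\le\sum_{l\ge j}(k\theta)^l\le\tfrac43\,4^{-tj}.
\end{equation}

\begin{df}[Tests]
A \emph{test at $e$}, where $0\le e<k$, is a triple $\tau=(e,\xi,\xi')$ with $\xi,\xi'\in[m]^2$ such that
\[
  U_e(\xi_1,\xi'_1)=0\quad\text{and}\quad U_{e+1}(\xi_2,\xi'_2)=1.
\]
Let $P_\tau$ be the diagonal projector onto the indices $x\in[m]^{k+1}$ with $(x_e,x_{e+1})=\xi$.
Let $Q_\tau$ be the diagonal projector onto the indices $y$ with $(y_e,y_{e+1})=\xi'$.
The set of all tests is denoted $\Theta$, so $|\Theta|\le km^4=2^{O(t)}$.
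\end{df}

\begin{lemma}\label{lem_F}
Put $\cS_e:=\{S\in\cS:|S\setminus\{e+1\}|>t\}$.
\begin{enumerate}
\item $\norm F_1\ge\frac23$.
\item For all $x,y\in[m]^{k+1}$ there is a test $\tau$ with $P_\tau\ket x=\ket x$ and $Q_\tau\ket y=\ket y$.
\item If $\tau$ is a test at $e$, then $P_\tau FQ_\tau=P_\tau F_{\cS_e}Q_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The term $M_{\{0\}}$ has trace norm $1$, so (1) follows from \eqref{eq_tail} with $j=1$.
For (2), the sequence $U_e(x_e,y_e)$ starts with $0$ and ends with $1$, so somewhere a $0$ is followed by a~$1$.
For (3), the definition of a test shows that $P_\tau M_SQ_\tau$ vanishes unless $e\in S$, and that it does not depend on whether $e+1\in S$.
By Lemma~\ref{lem_design}(2), adding or removing $e+1$ is an involution on the sets $S\in\cS\setminus\cS_e$ that contain $e$.
It changes the sign $(-1)^{|S|}$, so these terms cancel.
\end{proof}

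We now complete $F$ to a positive semidefinite operator on $\CC^2\otimes(\CC^m)^{\otimes(k+1)}$.
We call the first factor the \emph{control qubit}, and the others the \emph{registers} $0,\dots,k$.
By the singular value decomposition, a square matrix $X$ can be written as $LR^\dagger$ with $\tr LL^\dagger=\tr RR^\dagger=\norm X_1$.
Fix such factorisations of $J$ and $U$.
Their tensor products, multiplied by $(m^2\norm U_1^{k-1})^{-1/2}$, give
\[
  M_S=L_SR_S^\dagger,\qquad\tr L_SL_S^\dagger=\tr R_SR_S^\dagger=\norm{M_S}_1 .
\]
For $\cT\subset\cS$ and diagonal projectors $P,Q$ put
\begin{equation}\label{eq_G}
  G(\cT,P,Q):=\sum_{S\in\cT}K_SK_S^\dagger,
  \qquad K_S:=\ket0\otimes PL_S+(-1)^{|S|}\ket1\otimes QR_S .
\end{equation}
This operator is positive semidefinite, its trace is at most $2\sum_{S\in\cT}\norm{M_S}_1$, and
\begin{equation}\label{eq_blocks}
  G(\cT,P,Q)=G(\cT,P,0)+G(\cT,0,Q)+\ket0\bra1\otimes PF_\cT Q+\ket1\bra0\otimes(PF_\cT Q)^\dagger .
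\end{equation}

For each ordered pair $(\tau,\tau')$ of tests, possibly equal, we define sixteen \emph{pieces} $\gamma=(\cT,P,Q)$.
We choose one projector from each of the four pairs
\[
  \{P_\tau,1-P_\tau\},\quad\{P_{\tau'},1-P_{\tau'}\},\quad\{Q_\tau,1-Q_\tau\},\quad\{Q_{\tau'},1-Q_{\tau'}\}.
\]
Then $P$ is the product of the first two choices and $Q$ is the product of the last two.
The piece is \emph{light} if we chose both $P_\tau$ and $Q_\tau$, or both $P_{\tau'}$ and $Q_{\tau'}$.
In that case we pick one test for which this happens, say a test at $e$, and put $\cT:=\cS_e$.
For the other pieces $\cT:=\cS$.
By Lemma~\ref{lem_F}(3), every piece satisfies $PF_\cT Q=PFQ$.
Define
\[
  \omega:=\ket0\bra1\otimes F+\ket1\bra0\otimes F^\dagger+\sum_{\gamma=(\cT,P,Q)}\bigl(G(\cT,P,0)+G(\cT,0,Q)\bigr),
\]
where the sum runs over all $16|\Theta|^2$ pieces, counted with multiplicity.

\begin{df}[Heights and tame operators]
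For a test $\tau$ define a function on the basis vectors $z=(0,x)$ and $z=(1,y)$ by
\[
  h_\tau(0,x):=\bra xP_\tau\ket x\in\{0,1\},\qquad h_\tau(1,y):=-\bra yQ_\tau\ket y\in\{-1,0\}.
\]
A positive semidefinite operator is \emph{tame} for $\tau$ if it is supported on the span of the basis vectors with $h_\tau\ge0$, or on the span of those with $h_\tau\le0$.
\end{df}

\begin{lemma}\label{lem_omega}
The operator $\omega$ is positive semidefinite and $1\le\tr\omega\le43|\Theta|^2$.
For any two tests $\tau,\tau'$ it is a sum of at most $32|\Theta|^2$ operators $G(\cT,P,Q)$ such that:
\begin{enumerate}
\item $\cT$ is $\cS$ or one of the $\cS_e$, and $P,Q$ together depend on at most four registers;
\item each summand is tame for both $\tau$ and $\tau'$, or has trace at most $3\cdot4^{-t^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $PFQ$ over the sixteen pieces of $(\tau,\tau')$ is $F$.
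So by \eqref{eq_blocks}, $\omega$ is the sum of $G(\cT,P,Q)$ over these pieces, and of $G(\cT,P,0)$ and $G(\cT,0,Q)$ over all the other pieces.
In particular $\omega\ge0$.
Summands of the last two kinds are tame for every test.
A piece of $(\tau,\tau')$ that is not light gives a summand tame for $\tau$ and $\tau'$.
A light piece gives a summand of trace at most $\frac83\,4^{-t^2}$, by \eqref{eq_tail} with $j=t$.
Finally, \eqref{eq_tail} with $j=0$ gives $\tr\omega\le\frac83\cdot16|\Theta|^2$.
The trace norm of $\omega$ is at least that of its off-diagonal part, so $\tr\omega\ge2\norm F_1\ge1$.
\end{proof}

It remains to attach the further qubits.
Fix an even integer $n$ with $2\le n\le t^2$.

\begin{df}[Cells]
A \emph{cell} consists of $2n$ consecutive qubits.
Its basis is indexed by $v=(a,b)\in\Omega:=\{\pm1\}^n\times\{\pm1\}^n$, where $a$ occupies the left half and $b$ the right half.
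Put
\[
  u(v):=n\sum_{j=1}^na_jb_j,\qquad
  w:=\frac{1+u^2}{1+n^3},\qquad
  \beta:=\frac{u+\ii}{u-\ii}.
\]
Then $|\beta|=1$.
The uniform average of $u^2$ is $n^3$, so $p:=4^{-n}w$ is a probability distribution on $\Omega$.
\end{df}

We give each test its own $r:=36|\Theta|^2n^8$ cells, and write $h_c:=h_\tau$ if the cell $c$ belongs to $\tau$.
Each register consists of $12t$ consecutive qubits.
The chain starts with the control qubit and continues with the registers $0,\dots,k$ in this order.
The cells of all tests at $e$ are placed between the registers $e$ and $e+1$.
The length of the chain is
\[
  1+12t(k+1)+2nr|\Theta|=2^{O(t)}.
\]
For a configuration $\vv=(v_c)$ of all the cells, let $\Delta_\vv$ be the diagonal unitary on the control qubit and the registers given by $\Delta_\vv\ket z=\prod_c\beta(v_c)^{h_c(z)}\ket z$.
We define a quantum channel $\Phi$ and a state $\rho_*$ by
\[
  \Phi(G):=\sum_\vv\Bigl(\prod_cp(v_c)\Bigr)\,\Delta_\vv G\Delta_\vv^\dagger\otimes\ket\vv\bra\vv,
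  \qquad
  \rho_*:=\frac{\Phi(\omega)}{\tr\omega}.
\]

\begin{prop}\label{prop_area}
If $n\le\alpha t^2$, then $Z_\alpha(\rho_*;A)\le2^{O(t)}$ for every interval $A$.
\end{prop}
\begin{proof}
Say that a set of qubits is \emph{split} if it meets both $A$ and $A^c$.
At most two cells are split.
Choose tests $\tau,\tau'$ such that each split cell belongs to one of them.
Let $G=G(\cT,P,Q)$ be a summand in the corresponding decomposition of Lemma~\ref{lem_omega}.
We claim that $\Phi(G)$ has a purification across $A$ of Schmidt rank at most
\begin{equation}\label{eq_ranks}
  2^{O(t)}(n+1)^2\quad\text{if $G$ is tame for $\tau$ and $\tau'$},\qquad 2^{O(t)}4^n\quad\text{in any case}.
\end{equation}
Given this, Lemmas~\ref{lem_mixture} and~\ref{lem_omega} yield
\[
  Z_\alpha(\rho_*;A)\le32|\Theta|^2\cdot2^{O(t)}\max\bigl((n+1)^2,\ 3\cdot4^{n-\alpha t^2}\bigr)=2^{O(t)}.
\]

To prove the claim, we first purify $G$ by
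\[
  \Psi:=\sum_{S\in\cT}\ \sum_{y\in[m]^{k+1}}K_S\ket y\otimes\ket{S,y}=:\sum_z\ket z\otimes\Psi_z .
\]
The auxiliary system has one factor for each position $e$, which holds $y_e$ and records whether $e\in S$.
Let $I$ be the interval of the positions whose registers are contained in $A$.
We group the factors with $e\in I$ with $A$, and the others with $A^c$.
For a cell and an integer $h$ define the unit vector
\[
  \kappa(h):=\frac{2^{-n}}{\sqrt{1+n^3}}\sum_{v\in\Omega}(u(v)-\ii)\,\beta(v)^h\,\ket v\ket v .
\]
The second copy of $v$ is auxiliary, and the copy of each qubit is on the same side as the original.
For any integers $o_c$ the vector
\[
  \Psi':=\sum_z\ket z\otimes\Psi_z\otimes\bigotimes_c\kappa\bigl(h_c(z)+o_c\bigr)
\]
purifies $\Phi(G)$, because the partial trace involves only the differences $h_c(z)-h_c(z')$.
If $G$ is tame for $\tau$ and $\tau'$, we choose $o_c\in\{0,1\}$ so that $h_c(z)+o_c\in\{0,1\}$ whenever $c$ is split and $\Psi_z\ne0$.

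A \emph{segment} consists of two consecutive registers and the cells between them.
We \emph{freeze} the control qubit, the registers of all split segments, and the registers on which $P$ and $Q$ depend.
These are at most $6+4$ registers.
Projecting onto their basis vectors writes $\Psi'$ as a sum of at most $2m^{10}=2^{O(t)}$ vectors.
It is enough to bound the Schmidt rank of one of them.

Attaching the cells of a segment that is not split is now an isometry acting on one side, so it does not change the Schmidt rank.
Each cell of a split segment is in a fixed vector $\kappa(h)$, and it matters only if the cell itself is split.
In that case the Schmidt rank of $\kappa(h)$ is the rank of the function $(u-\ii)\beta^h$, viewed as a matrix in the two groups of coordinates.
This rank is at most $2^n$, since one of the groups has at most $n$ coordinates.
For $h\in\{0,1\}$ the function is $u\mp\ii$, a sum of $n+1$ monomials, so the rank is at most $n+1$.
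As at most two cells are split, this accounts for the factors $4^n$ and $(n+1)^2$ in \eqref{eq_ranks}.

What is left is the projection of $\Psi$.
On it $P$ and $Q$ act as scalars, and by \eqref{eq_G} it is a multiple of $\sum_{S\in\cT}\bigotimes_e\psi_e$.
Here $\psi_e$ is a vector on the register $e$ and its auxiliary factor, and it depends on $S$ only through whether $e\in S$.
Every split register is frozen, so it is in a fixed product state.
Hence the Schmidt rank is at most the rank of the matrix in Lemma~\ref{lem_design}(3), with $\cT$ in place of $\cS$.
For $\cT=\cS$ this is $2^{O(t)}$.
For $\cT=\cS_e$ the matrix for $\cS$ is multiplied entrywise by a matrix whose row $S'$ depends only on $|S'\setminus\{e+1\}|$.
This increases the rank by a factor of at most $k+2$, and \eqref{eq_ranks} follows.
\end{proof}

\section{Failure of the area law criterion}\label{sec_lower}

On the submatrix of a test, each cell of that test carries the function $w\beta^2$.
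We first show that this function is at an inverse polynomial distance from all matrices of low rank.
The \emph{rank} of a function on $\Omega$ is its rank as a matrix with rows $a$ and columns $b$.

\begin{lemma}\label{lem_cell}
There is $n_0$ such that for even $n\ge n_0$ and every $X\colon\Omega\to\CC$ of rank at most $2^{n/10}$,
\[
  4^{-n}\sum_{v\in\Omega}|w(v)\beta(v)^2-X(v)|\ge n^{-4}.
\]
\end{lemma}
\begin{proof}
In this proof $\EE$ is the uniform average and $n$ is large.
Let $\mathbf 1_0$ be the indicator function of $u=0$.
Each of its rows and columns has average $\mu:=2^{-n}\binom n{n/2}$, and $(2n)^{-1/2}\le\mu\le\frac12$.
We claim that
\begin{equation}\label{eq_orth}
  \EE|\mathbf 1_0-X'|\ge\mu/4\qquad\text{for every $X'$ of rank } q\le2^{n/9}.
\end{equation}
Suppose not. Then $X'\ne0$ and $\EE|X'|\le1$.
Take an Auerbach basis $f_1,\dots,f_q$ of the column space of $X'$ for the norm $\EE_a|f(a)|$.
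Then
\[
  X'(a,b)=\sum_lf_l(a)g_l(b),\qquad |g_l(b)|\le\EE_a|X'(a,b)|,
\]
so $\EE|f_l|=1$ and $\EE|g_l|\le1$.
Let $R$ be the rectangle on which $\sum_l|f_l(a)|\le4q$ and $\sum_l|g_l(b)|\le4q$.
By Markov's inequality it omits at most a quarter of the rows and a quarter of the columns.
Hence $\EE(\mathbf 1_0\mathbf 1_R)\ge\mu/2$.

Now we use the usual discrepancy bound for Hadamard matrices.
Put $\chi(a,b):=\ii^{\,d(a,b)-n/2}$, where $d$ is the Hamming distance.
Then $|\chi|=1$, and $\chi=1$ where $u=0$.
Up to a phase, $\chi$ is the $n$-th tensor power of $\left(\begin{smallmatrix}1&\ii\\\ii&1\end{smallmatrix}\right)$, so its operator norm is $2^{n/2}$.
Thus $|\EE\,\chi(a,b)f(a)g(b)|\le2^{-n/2}\max|f|\max|g|$ for all $f$ and $g$.
It follows that
\[
  \EE|\mathbf 1_0-X'|\ge|\EE\,\chi\mathbf 1_R(\mathbf 1_0-X')|\ge\mu/2-16q^32^{-n/2}\ge\mu/4 .
\]
This contradiction proves \eqref{eq_orth}.

We have
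\[
  (1+n^3)\,w\beta^2=\frac{(u+\ii)^3}{u-\ii}=u^2+4\ii u-7+8\cdot\frac{-\ii}{u-\ii}.
\]
As $n$ is even, $u$ is a multiple of $2n$.
So $-\ii/(u-\ii)$ differs from $\mathbf 1_0$ by at most $1/(2n)$ at every point.
The function $X':=\frac18\bigl((1+n^3)X-u^2-4\ii u+7\bigr)$ has rank at most $2^{n/10}+n^2+n+1\le2^{n/9}$.
By \eqref{eq_orth},
\[
  \EE|w\beta^2-X|\ge\frac8{1+n^3}\Bigl(\frac\mu4-\frac1{2n}\Bigr)\ge n^{-4}.\qedhere
\]
\end{proof}

The next lemma combines many weak linear functionals into a strong one.
It will be applied first to the cells of one test, and then to copies of the whole chain.

\begin{lemma}\label{lem_amplify}
Let $v_1,\dots,v_r$ be independent random variables with finitely many values.
Let $g_j$ be complex functions with $|g_j|\le1$ and $\EE g_j(v_j)=\varepsilon>0$, and put $\eta:=1/(\varepsilon\sqrt r)$.
Then there is a function $T=\sum_jg_j(v_j)\,T_j$ of $v_1,\dots,v_r$, where $T_j$ does not depend on $v_j$, such that
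\[
  \max|T|\le1+\eta^2,\qquad|\EE T-1|\le2\eta+\eta^2 .
\]
\end{lemma}
\begin{proof}
Put $f(\zeta):=\bar\zeta/\varepsilon^2$ for $|\zeta|\le\varepsilon$, and $f(\zeta):=1/\zeta$ for $|\zeta|\ge\varepsilon$.
This function is Lipschitz on $\CC$ with constant $\varepsilon^{-2}$.
Let $g:=\frac1r\sum_jg_j(v_j)$ and $T_j:=\frac1rf\bigl(g-\frac1rg_j(v_j)\bigr)$.
Then $T_j$ does not depend on $v_j$, and $|T-gf(g)|\le1/(r\varepsilon^2)=\eta^2$.
The number $gf(g)=\min(1,|g|^2/\varepsilon^2)$ lies in $[0,1]$, and it is at least $1-2|g-\varepsilon|/\varepsilon$.
Finally, $\EE|g-\varepsilon|\le r^{-1/2}$ by independence.
\end{proof}

\begin{prop}\label{prop_far}
If $n\ge n_0$, then $\norm{\rho_*-\sigma}_1\ge2^{-O(t)}$ for every operator $\sigma$ with $\bd\sigma\le2^{n/20}$.
\end{prop}
\begin{proof}
We construct an operator $W$, depending on $\sigma$, such that
\begin{equation}\label{eq_witness}
  \norm W\le2,\qquad|\tr(W\rho_*)|\ge\frac1{129|\Theta|^2},\qquad\tr(W\sigma)=0.
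\end{equation}
This implies the proposition.

Let $c$ be a cell.
By Lemma~\ref{lem_slice}, applied to the middle cut of $c$, the diagonal of every element of $\spn_c\sigma$ is a function on $\Omega$ of rank at most $2^{n/10}$.
These diagonals form a linear space.
By Lemma~\ref{lem_cell} and the Hahn--Banach theorem there is $\varphi_c\colon\Omega\to\CC$ which annihilates this space and satisfies
\[
  |\varphi_c|\le1,\qquad\sum_vp(v)\beta(v)^2\varphi_c(v)=n^{-4}.
\]
The annihilation means that
\begin{equation}\label{eq_annihilate}
  \tr\bigl(\sigma\,(\diag\varphi_c\otimes Y')\bigr)=0\quad\text{for every operator $Y'$ on the complement of $c$.}
\end{equation}

For each test $\tau$ apply Lemma~\ref{lem_amplify} to its $r$ cells, with the distribution $p$ and the functions $g_c:=\beta^2\varphi_c$.
Here $\eta=1/(6|\Theta|)$.
We obtain a function $T_\tau$, and we put $T(\vv):=\prod_\tau T_\tau$.
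Different tests have different cells, so
\[
  \max|T|\le(1+\eta^2)^{|\Theta|}\le2,\qquad|\EE T|\ge(1-3\eta)^{|\Theta|}\ge\tfrac12 .
\]
Choose a matrix $Y$ with $\norm Y\le1$ and $\tr(YF)=\norm F_1$, and define
\[
  W:=\sum_\vv T(\vv)\,\Delta_\vv\bigl(\ket1\bra0\otimes Y\bigr)\Delta_\vv^\dagger\otimes\ket\vv\bra\vv .
\]
Then $\norm W\le2$.
In $\tr(W\rho_*)$ the unitaries $\Delta_\vv$ cancel, so $\tr(W\rho_*)=\EE T\cdot\norm F_1/\tr\omega$.
Lemmas~\ref{lem_F}(1) and~\ref{lem_omega} give the second condition in \eqref{eq_witness}.

For the third condition we expand $Y$ in matrix units:
\[
  W=\sum_{x,y}Y_{yx}\,\ket{1,y}\bra{0,x}\otimes\diag\Bigl(T(\vv)\prod_c\beta(v_c)^{h_c(1,y)-h_c(0,x)}\Bigr).
\]
Fix $x$ and $y$.
By Lemma~\ref{lem_F}(2) there is a test $\tau$ with $h_\tau(1,y)-h_\tau(0,x)=-2$.
The cells of $\tau$ enter the corresponding term only through the factor $T_\tau\prod_c\beta(v_c)^{-2}$, where the product is over the cells of $\tau$.
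By the form of $T_\tau$, this factor is a sum over the same cells $c$ of $\varphi_c(v_c)$ times a function that does not depend on $v_c$.
By \eqref{eq_annihilate} the term contributes zero to $\tr(W\sigma)$.
\end{proof}

To finish the proof of the theorem we give $\rho_*$ a small weight, which lowers the entanglement, and take many copies, which raises the error.
Components of small weight are used for a similar purpose in \cite{SWVC08}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $n$ be the largest even integer not exceeding $\alpha t^2$.
By Propositions~\ref{prop_area} and~\ref{prop_far} there is an absolute constant $C\ge1$ such that, whenever $\alpha t^2\ge C$, the state $\rho_*$ has the following properties:
\begin{itemize}
\item it has at most $2^{Ct}$ qubits;
\item $Z_\alpha(\rho_*;A)\le2^{Ct}$ for every interval $A$;
\item $\norm{\rho_*-\sigma}_1\ge2^{-Ct}$ whenever $\bd\sigma\le2^{\alpha t^2/40}$.
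\end{itemize}
We take $t:=\lfloor\ell/(16C)\rfloor$.
Since $\ell\le\frac32\log N$, we have $2^{Ct}\le N^{1/8}$.
If $c$ is small, the assumption $\alpha\ell^2\ge1/c$ makes $\ell$ and $N$ larger than any given constant.
Then $t\ge\ell/(32C)$, so the same holds for $\alpha t^2$.
In particular we may assume that $\alpha t^2\ge\max(C,160)$ and $Ct\le\ell/8-3$.

Let $\rho_0:=\ket{0\dots0}\bra{0\dots0}$ on the same chain as $\rho_*$, and put
\[
  \rho_1:=(1-N^{-1/8})\rho_0+N^{-1/8}\rho_* .
\]
The state $\rho$ is the tensor product of $B:=\lfloor N^{7/8}\rfloor$ consecutive \emph{blocks} in the state $\rho_1$, followed by qubits in the state $\ket0\bra0$ up to the total length $N$.

By Lemma~\ref{lem_mixture}, for every interval $A$ of a block,
\[
  Z_\alpha(\rho_1;A)\le1+N^{-\alpha/8}\,2^{\ell/8-3}=1+2^{E/8-3}\le2^{E/4},
\]
where we used $E\ge1$.
An interval $A$ of the long chain splits at most two blocks.
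So the same lemma gives $Z_\alpha(\rho;A)\le2^{E/2}$, and $E_\alpha(\rho;A)\le E$ because $\alpha\le\frac12$.

Now suppose that $\bd\sigma\le D$ and $2D^2+1\le2^{\alpha t^2/40}$.
For the $j$-th block $A_j$ consider the space $\cV_j:=\spn_{A_j}\sigma+(\spn_{A_j}\sigma)^\dagger$.
By Lemma~\ref{lem_slice}, each $X\in\cV_j$ has $\bd X\le2D^2$.
So $X':=N^{1/8}\bigl(X-(1-N^{-1/8})\rho_0\bigr)$ has $\bd X'\le2D^2+1$, and
\[
  \norm{\rho_1-X}_1=N^{-1/8}\norm{\rho_*-X'}_1\ge N^{-1/4}.
\]
By the Hahn--Banach theorem there is an operator $W_j$ on $A_j$ with
\[
  \norm{W_j}\le1,\qquad\tr(W_j\rho_1)=N^{-1/4},\qquad\tr(W_jX)=0\ \text{ for }X\in\cV_j .
\]
As $\cV_j$ is closed under adjoints, we may replace $W_j$ by its Hermitian part.

Measure each block of $\rho$ in an eigenbasis of $W_j$.
The outcomes are independent.
Apply Lemma~\ref{lem_amplify} to them, with the eigenvalues of $W_j$ as the function $g_j$ and with $\eta=N^{1/4}B^{-1/2}$.
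Regard the resulting function $T$ as an operator, diagonal in the product of the eigenbases and equal to the identity on the remaining qubits.
It is a sum over $j$ of $W_j$ tensored with an operator on the complement of $A_j$, so $\tr(T\sigma)=0$.
On the other hand $\tr(T\rho)=\EE T$.
Therefore
\begin{equation}\label{eq_final}
  \norm{\rho-\sigma}_1\ge\frac{1-2\eta-\eta^2}{1+\eta^2}=1-O(N^{-3/16}),
\end{equation}
which exceeds $\frac12$ as $N$ is large.
We conclude that $2D_{1/2}(\rho)^2+1>2^{\alpha t^2/40}$.
Hence
\[
  \log D_{1/2}(\rho)\ge\frac{\alpha t^2}{80}-1\ge\frac{\alpha t^2}{160}\ge\frac{\alpha\ell^2}{160\,(32C)^2},
\]
and this is at least $c\alpha\ell^2$ for small $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_threshold}]
Since $E_\alpha$ does not increase with $\alpha$, in the lower bounds we may replace any order above $\frac12$ by $\frac12$.
For (1), Theorem~\ref{thm_main} with $E=1$ gives $\log D_{1/2}(\rho_N)\ge c\alpha^3\log^2N$ for large $N$.

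For (2), if $\alpha_N\log N$ is bounded, then so is $N^{25\alpha_N}$, and $\alpha_N\le\frac1{17}$ for large $N$.
Proposition~\ref{prop_upper} gives $\log D_{1/N}(\rho_N)=O(\log N)$.
Otherwise $\alpha_N\log N$ tends to infinity along a subsequence.
For large $N$ in this subsequence, Theorem~\ref{thm_main} with $E=\log N$ gives states with $D_{1/2}(\rho_N)\ge N^{c\alpha_N\log N}$.
For the other $N$ take product states.
\end{proof}

The cancellation behind the construction is already visible in the smallest case.

\begin{exm}
For $t=1$ we have $k=3$ and $\cS=\{\{0\},\{0,1\},\{0,1,2\}\}$.
The matrix $F$ is proportional to
\[
  J\otimes(U\otimes U-J\otimes U+J\otimes J)\otimes J .
\]
The first term carries almost all of the trace norm.
On a test at $0$ it cancels against the second term, although that term is smaller by the factor $\theta$.
On a test at $1$ the first term vanishes and the other two cancel.
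On a test at $2$ only the third term remains.
\end{exm}

\begin{rem}
By \eqref{eq_final}, the error $\frac12$ in Theorem~\ref{thm_main} can be replaced by $1-O(N^{-3/16})$.
It cannot be replaced by $1$, which is the error of the zero operator.
\end{rem}

\begin{rem}
Corollary~\ref{cor_threshold} determines the orders for which a logarithmic area law forces polynomial bond dimension.
It does not determine the worst bond dimension at a fixed order.
For $\alpha<\frac1{25}$ and bounded $E$, our results place it between $N^{\Omega(\log N)}$ and $2^{O(N^{25\alpha})}$.
\end{rem}

\end{document}
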